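\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A Bernstein problem]{A Bernstein problem for minimal graphs with one large component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns solutions $f:\mathbb{R}^{n}\rightarrow\mathbb{R}^{m}$, $n\geq2$, of the minimal surface system
\begin{equation}
\sum_{i,j=1}^{n}g^{ij}\partial_{ij}f=0,\qquad g=I+Df^{t}Df. \label{Emss}
\end{equation}
For $m=1$ there are three classical results. Entire solutions with bounded gradient are affine [M]. The gradient has an interior bound in terms of the height [BDM]. All entire solutions are affine when $n\leq7$ [Si]. We show that all three survive when any number of components of moderate or small gradient are added, however steep the first component is.

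Write $f=(u,h)$, where $u$ is scalar and $h$ takes values in $\mathbb{R}^{k}$. Let $\Vert Dh\Vert$ be the operator norm.

\begin{theorem}
Let $M=(x,u,h)$ be a smooth minimal graph over $\mathbb{R}^{n}$ with
\[
\sup\Vert Dh\Vert<\sqrt{2}-1
\]
and $u\geq-C(1+|x|)$ for some constant $C$. Then $M$ is a plane.
\end{theorem}

The constant $\sqrt{2}-1$ is independent of $n$, $k$ and $u$. Behind Theorem 1.1 is a local estimate.

\begin{theorem}
Let $(x,u,h)$ be a smooth minimal graph over $\bar{B}_{R}$ with $\Vert Dh\Vert\leq\varepsilon<\sqrt{2}-1$ and $u\geq0$. Then
\[
|Du(0)|\leq\exp\left[  C(n,\varepsilon)\left(  1+u(0)^{2}/R^{2}\right)  \right]  .
\]
\end{theorem}

In low dimensions nothing need be assumed about $u$.

\begin{theorem}
For $n\leq7$ there is $\varepsilon(n,k)>0$ such that every smooth minimal graph $(x,u,h)$ over $\mathbb{R}^{n}$ with $\Vert Dh\Vert\leq\varepsilon(n,k)$ is a plane.
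\end{theorem}

The growth condition in Theorem 1.1 cannot be dropped for $n\geq8$, even when $h=0$ [BDG]. Nor can $\sqrt{2}-1$ be replaced by an arbitrary constant: there are nonflat entire minimal graphs $\mathbb{R}^{4}\rightarrow\mathbb{R}^{3}$ with bounded gradient, asymptotic to the Lawson--Osserman cone [LO], [DY].

Earlier Bernstein theorems in arbitrary dimension and codimension restrict the singular values $\lambda_{1}\geq\lambda_{2}\geq\cdots$ of $Df$. Fischer-Colbrie [F-C], Hildebrandt, Jost and Widman [HJW], Jost and Xin [JX], and Jost, Xin and Yang [JXY] assume that $\det g$ is below an explicit constant. Yuan [Y] treated special Lagrangian graphs with convex potential by rotating them into the range $\lambda_{1}\leq1$. Some restriction is needed for cones in that class too, in view of the five dimensional example of Bhattacharya, Orriols and Skorobogatova [BOS]. Wang proved a Bernstein theorem [W1] and a gradient estimate [W2] for area decreasing maps, $\lambda_{1}\lambda_{2}<1$.

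Closest to our setting are two papers in which one component is singled out. Dimler [D] proved a gradient estimate for area decreasing solutions with all but one component small in $L^{\infty}$. Ding, Jost and Xin [DJX] proved a Liouville theorem when $\lambda_{1}\lambda_{2}$ is bounded and all but one component grow sublinearly from above. They also proved a Bernstein theorem for $n\leq7$ when $\sup\lambda_{1}\lambda_{2}<\sqrt{2}$. Our hypotheses put no bound on $\lambda_{1}\lambda_{2}$, which can be as large as $|Du|\,\Vert Dh\Vert$. For $m=2$ and bounded gradient, a Bernstein theorem with no further condition is asserted in the preprint [AJ]. We do not use it.

The idea of the proof is as follows. As in [F-C], [Y] and [W1], we look for a subharmonic function of $Df$. The usual choice $\log\det g$ fails once $\lambda_{1}\lambda_{2}$ is large. We factor
\[
\det g=W^{2}\det\gamma,\qquad\gamma=I+Dh^{t}Dh,
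\]
where $1/W$ is the length of the Jacobi field of translations in the $u$ direction, and we give the two factors different weights. The only negative term in $\triangle\log W$ measures the turning of this field in the normal bundle. That turning is a derivative of $Dh$, so a multiple of $\triangle\log\det\gamma$ pays for it, uniformly in $Du$. See Proposition \ref{Psub}. After that we follow Korevaar [K] for Theorem 1.2, and we finish Theorem 1.1 with the monotonicity formula as in [Y].

These results are partial. We do not know the best constant in Theorem 1.1, and the method gives no Bernstein theorem when two components are large. In that case we prove only the following substitute for the stability inequality of minimal hypersurface graphs. It holds for every slope, and its constant does not depend on $n$.

\begin{theorem}
Let $M$ be the smooth minimal graph of $f:\Omega\subset\mathbb{R}^{n}\rightarrow\mathbb{R}^{2}$ with $\Vert Df\Vert\leq\Lambda$. Then for all $\eta\in C_{c}^{1}(M)$,
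\[
\int_{M}|A|^{2}\eta^{2}\leq400\,(1+\Lambda^{2})^{4}\int_{M}|\nabla\eta|^{2}.
\]
\end{theorem}

\textbf{Notation.} $D$ is the Euclidean derivative, and $Du$ is a column vector. $\nabla$, $\triangle$ and $A$ are the connection (tangential or normal), the Laplacian and the second fundamental form of $M$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. $B_{r}$ and $\mathfrak{B}_{r}$ are the balls about the origin in $\mathbb{R}^{n}$ and $\mathbb{R}^{n+m}$.

\section{Preliminary computations}

The coordinate functions are harmonic on $M$, so $\triangle=\sum g^{ij}\partial_{ij}$. For a constant vector $E$, the normal part $V=E^{\perp}$ is a Jacobi field:
\begin{equation}
\nabla_{X}V=-A(X,E^{\top}),\qquad\triangle V=-\sum_{i,j}\langle A_{ij},V\rangle A_{ij}. \label{Ejac}
\end{equation}

Let $f=(u,h)$ and put
\begin{gather*}
H=Dh,\qquad\gamma=I+H^{t}H,\qquad\tilde{\gamma}=I+HH^{t},\\
W=\left(  1+Du^{t}\gamma^{-1}Du\right)  ^{1/2},\qquad z=\gamma^{-1}Du/W.
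\end{gather*}
Since $g=\gamma+Du\,Du^{t}$, we have
\begin{equation}
g^{-1}=\gamma^{-1}-zz^{t},\quad g^{-1}Du=\frac{z}{W},\quad z^{t}\gamma z=1-\frac{1}{W^{2}},\quad\det g=W^{2}\det\gamma. \label{Ealg}
\end{equation}
Fix a point $p$ and constant vectors $e_{1},\dots,e_{n}\in\mathbb{R}^{n}$ that are orthonormal for $g(p)$. Write $\varphi_{j}$ for the derivative of $\varphi$ along $e_{j}$, so that $\triangle\varphi=\sum\varphi_{jj}$ at $p$. Set
\begin{gather*}
a_{j}=\frac{(Du)_{j}}{W}-H_{j}^{t}Hz,\qquad b_{j}=\gamma^{-1/2}a_{j},\\
N_{j}=\tilde{\gamma}^{-1/2}H_{j}\gamma^{-1/2},\qquad\omega_{j}=\tilde{\gamma}^{-1/2}H_{j}z.
\end{gather*}
Since $\omega_{j}=N_{j}\gamma^{1/2}z$ and $|\gamma^{1/2}z|\leq1$,
\begin{equation}
|\omega_{j}|\leq|N_{j}|. \label{Eom}
\end{equation}

\begin{lemma}
\label{LW}At $p$ we have $(\log W)_{j}=a_{j}\cdot z$ and
\[
\triangle\log W=\sum_{j}\left(  |b_{j}|^{2}-|\omega_{j}|^{2}\right)  ,\qquad|A|^{2}\leq\sum_{j}\left(  |b_{j}|^{2}+|N_{j}|^{2}\right)  .
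\]
\end{lemma}

\begin{proof}
We identify $\xi\in\mathbb{R}^{n}$ with the tangent vector $(\xi,Du\cdot\xi,H\xi)$. Take $E=(0,1,0)$. By (\ref{Ealg}), $E^{\top}=z/W$ and
\[
V=E^{\perp}=\frac{\nu}{W},\qquad\nu=\left(  -z,\frac{1}{W},-Hz\right)  ,\qquad|\nu|=1.
\]
The vector $A(e_{j},\xi)$ is the normal part of $(0,(Du)_{j}\cdot\xi,H_{j}\xi)$. Hence
\[
\langle A(e_{j},\xi),\nu\rangle=a_{j}\cdot\xi.
\]
The normal vectors orthogonal to $\nu$ are $(-H^{t}y,0,y)$ with $y\in\mathbb{R}^{k}$, and they have squared length $y^{t}\tilde{\gamma}y$. So the part of $A(e_{j},\xi)$ orthogonal to $\nu$ has length $|\tilde{\gamma}^{-1/2}H_{j}\xi|$. Since $g^{-1}\leq\gamma^{-1}$, the bound on $|A|^{2}$ follows.

The first equation in (\ref{Ejac}) reads $\nabla_{j}(\nu/W)=-A(e_{j},z)/W$. Its two components give
\[
(\log W)_{j}=a_{j}\cdot z,\qquad|\nabla_{j}\nu|=|\omega_{j}|.
\]
The $\nu$ component of the second equation is
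\[
W\triangle\frac{1}{W}=\sum_{j}\left(  |\omega_{j}|^{2}-a_{j}^{t}g^{-1}a_{j}\right)  .
\]
Therefore
\[
\triangle\log W=\sum_{j}\left(  a_{j}^{t}g^{-1}a_{j}+(a_{j}\cdot z)^{2}-|\omega_{j}|^{2}\right)  .
\]
It remains to use $g^{-1}+zz^{t}=\gamma^{-1}$.
\end{proof}

\begin{lemma}
\label{Lpsi}Let $\Psi=\frac{1}{2}\log\det\gamma$. At $p$ we have $\Psi_{j}=\tr(H^{t}N_{j})$ and
\[
\triangle\Psi=\sum_{j}\left(  |N_{j}|^{2}+\tr\left[  (H^{t}N_{j})^{2}\right]  +2\,\omega_{j}\cdot Hb_{j}\right)  .
\]
\end{lemma}

\begin{proof}
Differentiating (\ref{Emss}) gives
\[
\triangle Df=2\sum_{j}(Df)_{j}\,g^{-1}Df^{t}\,(Df)_{j}.
\]
We take the last $k$ rows and use (\ref{Ealg}):
\begin{align}
\triangle H  &  =2\sum_{j}H_{j}\,g^{-1}\left(  Du\,(Du)_{j}^{t}+H^{t}H_{j}\right) \nonumber\\
&  =2\sum_{j}\left(  H_{j}z\,a_{j}^{t}+H_{j}\gamma^{-1}H^{t}H_{j}\right)  . \label{EH}
\end{align}
Next, $\Psi_{j}=\tr(\gamma^{-1}H^{t}H_{j})$. Differentiating again and using $I-H\gamma^{-1}H^{t}=\tilde{\gamma}^{-1}$, we find
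\[
\Psi_{jj}=\tr(\gamma^{-1}H^{t}H_{jj})+\tr(\gamma^{-1}H_{j}^{t}\tilde{\gamma}^{-1}H_{j})-\tr\left[  (\gamma^{-1}H^{t}H_{j})^{2}\right]  .
\]
The middle term is $|N_{j}|^{2}$. Sum over $j$ and insert (\ref{EH}):
\[
\triangle\Psi=\sum_{j}\left(  |N_{j}|^{2}+\tr\left[  (\gamma^{-1}H^{t}H_{j})^{2}\right]  +2\,a_{j}^{t}\gamma^{-1}H^{t}H_{j}z\right)  .
\]
Finally, $\gamma^{-1/2}H^{t}=H^{t}\tilde{\gamma}^{-1/2}$. So $\gamma^{-1}H^{t}H_{j}=\gamma^{-1/2}(H^{t}N_{j})\gamma^{1/2}$ and $a_{j}^{t}\gamma^{-1}H^{t}H_{j}z=\omega_{j}\cdot Hb_{j}$.
\end{proof}

\begin{proposition}
\label{Psub}Let $K=1+\sqrt{2}$ and $\Phi=\log W+K\Psi$. Suppose $\Vert Dh\Vert\leq\varepsilon<\sqrt{2}-1=1/K$. Then
\[
\triangle\Phi\geq(1-K\varepsilon)|A|^{2},\qquad\triangle\Phi\geq\delta|\nabla\Phi|^{2}\quad\text{with }\delta=\frac{1-K\varepsilon}{2n}.
\]
\end{proposition}

\begin{proof}
We have $\tr[(H^{t}N_{j})^{2}]\geq-\varepsilon^{2}|N_{j}|^{2}$ and $K(1-\varepsilon^{2})\geq K-1/K=2$. The two lemmas and (\ref{Eom}) give
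\begin{align*}
\triangle\Phi &  \geq\sum_{j}\left(  |b_{j}|^{2}+\left[  K(1-\varepsilon^{2})-1\right]  |N_{j}|^{2}-2K\varepsilon|b_{j}||N_{j}|\right) \\
&  \geq(1-K\varepsilon)\sum_{j}\left(  |b_{j}|^{2}+|N_{j}|^{2}\right)  .
\end{align*}
This proves the first inequality. For the second, $|(\log W)_{j}|\leq|b_{j}|$ and $K|\Psi_{j}|\leq K\varepsilon\sqrt{n}\,|N_{j}|\leq\sqrt{n}\,|N_{j}|$. Hence $|\nabla\Phi|^{2}\leq2n\sum_{j}(|b_{j}|^{2}+|N_{j}|^{2})$.
\end{proof}

The last lemma is needed only for Theorem 1.4. Let $f=(f^{1},f^{2})$, and let $V_{1},V_{2}$ be the normal parts of the two vertical coordinate vectors. They form a frame of the normal bundle. Let $J$ be the rotation of the normal plane by $\pi/2$ for which $w=\langle JV_{1},V_{2}\rangle$ is positive. Put
\[
S=V_{1}-JV_{2},\qquad T=V_{1}+JV_{2},\qquad\text{so that}\qquad4w=|S|^{2}-|T|^{2}.
\]
Then $S$ never vanishes. Define $1$-forms $\ell=d\log|S|$ and $\theta$ by $\nabla S=(\ell+\theta J)S$. We identify $1$-forms with vector fields.

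At a given point, rotate the coordinates of $\mathbb{R}^{2}$ so that $V_{i}=c_{i}\nu_{i}$, where $c_{i}=(1+\lambda_{i}^{2})^{-1/2}$, $|\nu_{1}|=1$ and $\nu_{2}=J\nu_{1}$. A constant rotation does not change $w$, $\ell$, $\theta$ or the field $X$ below. Write $A^{i}=\langle A,\nu_{i}\rangle$.

\begin{lemma}
\label{Ldiv}The vector field $X=\theta(\nabla f^{1})\nabla f^{2}-\theta(\nabla f^{2})\nabla f^{1}-\nabla w+w\ell$ satisfies
\[
\dv X=w\,\frac{c_{2}|A^{1}|^{2}+c_{1}|A^{2}|^{2}}{c_{1}+c_{2}}+2w|\theta|^{2}+\frac{1}{4}\left\vert \nabla T-(\ell+\theta J)T\right\vert ^{2}.
\]
\end{lemma}

\begin{proof}
Let
\[
Q=\sum_{j}\langle J\nabla_{j}V_{1},\nabla_{j}V_{2}\rangle=\frac{1}{4}\left(  |S|^{2}(|\ell|^{2}+|\theta|^{2})-|\nabla T|^{2}\right)  .
\]
By (\ref{Ejac}), $\nabla_{j}V_{i}=-A(e_{j},\nabla f^{i})$. Also $\nabla^{2}f^{i}=\langle A,V_{i}\rangle$. Hence
\[
[\nabla f^{1},\nabla f^{2}]=\langle V_{1},\nabla V_{2}\rangle-\langle V_{2},\nabla V_{1}\rangle=-\tfrac{1}{2}\left(  |S|^{2}\theta-\langle\nabla T,JT\rangle\right)  .
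\]
The form $d\theta$ is the curvature of the normal bundle. By the Ricci equation,
\[
d\theta(\nabla f^{1},\nabla f^{2})=-\sum_{j}\langle JA(\nabla f^{1},e_{j}),A(\nabla f^{2},e_{j})\rangle=-Q.
\]
Let $Y$ be the sum of the first two terms of $X$. Since $\triangle f^{i}=0$,
\begin{align*}
\dv Y  &  =-d\theta(\nabla f^{1},\nabla f^{2})-\theta([\nabla f^{1},\nabla f^{2}])\\
&  =Q+\tfrac{1}{2}|S|^{2}|\theta|^{2}-\tfrac{1}{2}\,\theta\cdot\langle\nabla T,JT\rangle.
\end{align*}
At the given point $S=(c_{1}+c_{2})\nu_{1}$. So (\ref{Ejac}) yields
\[
\triangle w=-w|A|^{2}+2Q,\qquad\dv\ell=|\theta|^{2}-|\ell|^{2}-\frac{c_{1}|A^{1}|^{2}+c_{2}|A^{2}|^{2}}{c_{1}+c_{2}}.
\]
Moreover $2\nabla w=|S|^{2}\ell-\langle\nabla T,T\rangle$. We substitute these into
\[
\dv X=\dv Y-\triangle w+\ell\cdot\nabla w+w\dv\ell.
\]
The terms containing $|A^{1}|^{2}$ and $|A^{2}|^{2}$ give the first term of the lemma. The others add up to
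\[
\tfrac{1}{4}|\nabla T|^{2}-\tfrac{1}{2}\langle\nabla T,(\ell+\theta J)T\rangle+\tfrac{1}{4}|T|^{2}|\ell|^{2}+\left(  \tfrac{1}{2}|S|^{2}-\tfrac{1}{4}|T|^{2}\right)  |\theta|^{2}.
\]
Completing the square finishes the proof.
\end{proof}

\section{Proof of theorems}

\begin{proof}
[Proof of Theorem 1.2]By scaling take $R=1$. Replace $u$ by $u+1$, and let $s=u(0)\geq1$. By Proposition \ref{Psub}, the function $\rho=e^{-\delta\Phi}$ satisfies $\triangle\rho\leq0$. Set
\[
\psi=1-|x|^{2}-\frac{u}{2s},\qquad\eta=e^{\sigma\psi}-1,\qquad\sigma=33ns^{2}.
\]
Then $\psi(0)=1/2$, $\psi\leq1$ in $B_{1}$, and $\psi<0$ on $\partial B_{1}$. So $\eta/\rho$ has a positive maximum $\mu$ at an interior point $P$. The function $\eta-\mu\rho$ has a maximum at $P$, hence $\triangle\eta(P)\leq0$. Since $\triangle\psi=-2\tr g^{-1}\geq-2n$, we get
\begin{equation}
\sigma|\nabla\psi|^{2}\leq2n\quad\text{at }P. \label{Emax}
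\end{equation}
By (\ref{Ealg}), $|\nabla u|^{2}=1-W^{-2}\leq1$ and $|z|\leq1$. Thus
\[
|\nabla\psi|\geq|\langle\nabla\psi,\nabla u\rangle|=\left\vert \frac{1-W^{-2}}{2s}+\frac{2x\cdot z}{W}\right\vert \geq\frac{1-W^{-2}}{2s}-\frac{2}{W}.
\]
If $W(P)\geq16s$, this is at least $1/(4s)$, contrary to (\ref{Emax}). So $W(P)<16s$.

Now $\eta(0)\geq1$, $\eta(P)\leq e^{\sigma}$ and $0\leq\Psi\leq n$. Comparing the values of $\eta/\rho$ at $0$ and $P$ gives
\[
\log W(0)\leq\Phi(0)\leq\Phi(P)+\frac{\sigma}{\delta}\leq\log(16s)+Kn+\frac{33ns^{2}}{\delta}.
\]
Since $|Du|^{2}\leq(1+\varepsilon^{2})W^{2}$, the estimate follows.
\end{proof}

\begin{proof}
[Proof of Theorem 1.1]Step A. Fix $x_{0}$, and apply Theorem 1.2 to $u-\inf_{B_{R}(x_{0})}u$ on $B_{R}(x_{0})$. We have
\[
u(x_{0})-\inf_{B_{R}(x_{0})}u\leq u(x_{0})+C(1+|x_{0}|+R).
\]
Letting $R\rightarrow\infty$ bounds $|Du(x_{0})|$ independently of $x_{0}$. So $Df$ is bounded. From now on, constants may depend on this bound and on $\varepsilon=\sup\Vert Dh\Vert$.

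Step B. We claim that
\begin{equation}
\lim_{R\rightarrow\infty}R^{2-n}\int_{B_{R}}|D^{2}f|^{2}dx=0. \label{Edec}
\end{equation}
The operator $L=\sum\partial_{i}(\sqrt{\det g}\,g^{ij}\partial_{j})$ is uniformly elliptic. The function $\varphi=\sup\Phi-\Phi$ is bounded and has infimum $0$. By Proposition \ref{Psub},
\[
-L\varphi\geq c|D^{2}f|^{2},\qquad c>0.
\]
The weak Harnack inequality [GT, Theorem 8.18] gives
\[
R^{-n}\int_{B_{2R}}\varphi\leq C\inf_{B_{R}}\varphi\rightarrow0.
\]
As $\varphi$ is bounded, also $R^{-n}\int_{B_{2R}}\varphi^{2}\rightarrow0$.

Let $\eta$ be a cutoff function supported in $B_{2R}$, equal to $1$ on $B_{R}$, with $|D\eta|\leq2/R$. Testing $-L\varphi\geq0$ with $\eta^{2}/(\varphi+t)$, $t>0$, gives
\[
\int\frac{\eta^{2}|D\varphi|^{2}}{(\varphi+t)^{2}}\leq CR^{n-2}.
\]
Next we test with $\eta^{2}$, use the Cauchy--Schwarz inequality, and let $t\rightarrow0$:
\[
\int_{B_{R}}|D^{2}f|^{2}\leq C\int\eta|D\eta||D\varphi|\leq CR^{n-2}\left(  R^{-n}\int_{B_{2R}}\varphi^{2}\right)  ^{1/2}.
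\]
This proves (\ref{Edec}).

Step C. Assume $f(0)=0$ and put $f_{R}(x)=f(Rx)/R$. By (\ref{Edec}) and the Poincar\'{e} inequality, along a sequence $R\rightarrow\infty$ the maps $f_{R}$ converge to a linear map, uniformly on $B_{1}$ and in $W^{1,2}(B_{1})$. Their gradients are bounded, so along this sequence
\[
\frac{\mathrm{Area}(M\cap\mathfrak{B}_{R})}{|B_{R}|}\rightarrow1.
\]
This ratio is nondecreasing in $R$ and tends to $1$ as $R\rightarrow0$. It is therefore constant. By the monotonicity formula [S, \S 17], $M$ is a cone with vertex $0$. A cone that is smooth at its vertex is a plane.
\end{proof}

\begin{proof}
[Proof of Theorem 1.3]Step A. We first show that the graph of $u$ alone almost minimizes area. Let $\Vert Dh\Vert\leq\varepsilon$, $f(0)=0$ and $\kappa=(1+\varepsilon^{2})^{n/2}$. By (\ref{Ealg}), the equation $\triangle u=0$ says that $\dv(\sqrt{\det\gamma}\,z)=0$ in $\mathbb{R}^{n}$. So the vector field
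\[
Z(x,t)=\sqrt{\det\gamma}\,\left(  -z,1/W\right)
\]
is divergence free in $\mathbb{R}^{n+1}$. It satisfies
\[
|Z|\leq\kappa,\qquad Z\cdot(-Du,1)=\sqrt{\det g}\geq\sqrt{1+|Du|^{2}}.
\]
Let $E=\{t<u(x)\}$. For a bounded open set $U\subset\mathbb{R}^{n+1}$, let $\mu(U)$ be the area of the part of $M$ on which $(x,u)\in U$. This is the flux of $Z$ through $U\cap\partial E$. The divergence theorem gives, for the perimeter $\mathcal{P}$,
\begin{equation}
\mathcal{P}(E;U)\leq\mu(U)\leq\kappa\,\mathcal{P}(F;U) \label{Equasi}
\end{equation}
whenever $F$ differs from $E$ only in a compact subset of $U$.

Let $U_{r}$ be the ball of radius $r$ about $0$ in $\mathbb{R}^{n+1}$. Take $F=E\setminus U_{r'}$ in (\ref{Equasi}) and let $r'\uparrow r$. We get $\mu(U_{r})\leq C(n)\kappa r^{n}$. Since $|h|\leq\varepsilon|x|$,
\begin{equation}
\mu\left(  U_{r/\sqrt{1+\varepsilon^{2}}}\right)  \leq\mathrm{Area}(M\cap\mathfrak{B}_{r})\leq\mu(U_{r}). \label{Eball}
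\end{equation}
Hence the density $\Theta(M)=\lim_{r\rightarrow\infty}\mathrm{Area}(M\cap\mathfrak{B}_{r})/|B_{r}|$ is at most $C(n)\kappa$. If $M$ is not a plane, Allard's theorem [S, Theorem 24.2] gives $\Theta(M)\geq1+\delta_{0}$ for some $\delta_{0}=\delta_{0}(n,k)>0$.

Step B. Suppose the theorem fails. Then there are nonflat graphs $M_{i}$ with $\varepsilon_{i}\rightarrow0$, and we may assume $\Theta(M_{i})\rightarrow\Theta\geq1+\delta_{0}$. Dilate $M_{i}$ so that its area ratio at radius $1/i$ is at least $\Theta(M_{i})-1/i$. By monotonicity, (\ref{Equasi}) and (\ref{Eball}), the subgraphs $E_{i}$ satisfy
\[
\mathcal{P}(E_{i};U_{r})\rightarrow\Theta|B_{r}|\qquad\text{for every }r>0.
\]
After passing to a subsequence, $E_{i}\rightarrow E$ in $L_{loc}^{1}$.

Let $F$ differ from $E$ only in a compact subset of $U_{r}$. In (\ref{Equasi}), compare $E_{i}$ with the set equal to $F$ in $U_{r}$ and to $E_{i}$ outside. For almost every $r$, along a further subsequence, the extra perimeter on $\partial U_{r}$ tends to $0$. Since $\kappa_{i}\rightarrow1$, lower semicontinuity gives
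\[
\mathcal{P}(E;U_{r})\leq\Theta|B_{r}|\leq\mathcal{P}(F;U_{r}).
\]
So $E$ minimizes perimeter. The choice $F=E$ shows that $\mathcal{P}(E;U_{r})=\Theta|B_{r}|$. Thus $\partial E$ is a minimizing cone of density $\Theta>1$.

Step C. Minimizing hypercones in $\mathbb{R}^{n+1}$ are flat for $n\leq6$, and smooth away from the vertex for $n=7$; see [Si] and [G]. So $n=7$, and we use De Giorgi's argument. The link $\Sigma$ of $\partial E$ is a smooth closed minimal hypersurface of $S^{7}$, hence connected. As $E$ is a limit of subgraphs, the vertical component $v$ of its outer normal is nonnegative. It solves
\[
\triangle_{\Sigma}v+|A_{\Sigma}|^{2}v=0.
\]
Integrating over $\Sigma$ gives $|A_{\Sigma}|^{2}v\equiv0$. So $v$ is harmonic, hence constant. If $v>0$, then $\Sigma$ is totally geodesic. If $v=0$, then $E$ is invariant under vertical translations, so its vertex is a regular point. In either case $\partial E$ is a hyperplane, which contradicts $\Theta>1$.
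\end{proof}

\begin{proof}
[Proof of Theorem 1.4]Let $\Gamma=1+\Lambda^{2}$. Then $\Gamma^{-1/2}\leq c_{i}\leq1$ and $w=c_{1}c_{2}\geq\Gamma^{-1}$. Lemma \ref{Ldiv} gives
\[
\dv X\geq\tfrac{1}{2}\Gamma^{-3/2}|A|^{2}.
\]
By (\ref{Ejac}), $|\nabla V_{i}|\leq|A|$, so $|\nabla S|\leq2|A|$ and $|\nabla w|\leq2|A|$. Since $|S|=c_{1}+c_{2}\geq2\sqrt{w}$, both $|\theta|$ and $|\ell|$ are at most $|A|/\sqrt{w}$. Hence $|X|\leq5\Gamma^{1/2}|A|$. Multiplying by $\eta^{2}$ and integrating by parts, we obtain
\[
\tfrac{1}{2}\Gamma^{-3/2}\int_{M}|A|^{2}\eta^{2}\leq10\,\Gamma^{1/2}\int_{M}|A||\eta||\nabla\eta|.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\textbf{Remark}. Unlike $\nabla\Phi$, the field $X$ need not be orthogonal to the rays of a minimal cone. Integrating $\dv X$ over the link therefore leaves a radial term, and we have no bound from above that would force $A=0$. This is why Lemma \ref{Ldiv} does not yield a Bernstein theorem.

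\end{document}
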